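\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\lra}{\longrightarrow}

\title[Singular equivalences of Morita type are Frobenius]
{Singular equivalences of Morita type are given by Frobenius bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
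Zhou and Zimmermann proved that the bimodules of a singular equivalence of Morita type form an adjoint pair, provided that a certain dual bimodule is projective and the semisimple quotients are separable. We show that neither assumption is needed: after removal of the summands of finite projective dimension, the two bimodules are always biadjoint. This holds for finite algebras over a henselian Noetherian local ring, and fails over a semilocal principal ideal domain. We also show that Hochschild homology is preserved in all positive degrees for finite projective algebras over any commutative ring. In degree zero it is not preserved, even for indecomposable algebras, and neither is the number of simple modules of infinite projective dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The singularity category $D_{sg}(A)$ of a Noetherian algebra $A$, due to Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov}, is obtained from the bounded derived category by making the perfect complexes zero. For a selfinjective algebra it is the stable module category. There the most useful equivalences are Brou\'e's stable equivalences of Morita type \cite{Broue}. They are given by bimodules ${}_AM_B$ and ${}_BN_A$ whose tensor products are the regular bimodules up to projective summands. Chen and Sun \cite{ChenSun} defined singular equivalences of Morita type by allowing summands of finite projective dimension instead.

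In the stable case $M$ and $N$ can be chosen to be adjoint to each other on both sides. This was proved by Dugas and Mart\'{\i}nez-Villa \cite{DMV} under a separability assumption, which was removed by Chen, Pan and Xi \cite[Lemma 4.1]{CPX}. Pan \cite{Pan} has recently treated henselian base rings. In the singular case Zhou and Zimmermann \cite[Theorem 3.1]{ZZ} obtained an adjunction for indecomposable finite dimensional algebras with separable semisimple quotients, under the assumption that $\Hom_{A^{op}}(M,A)$ is projective over $B$. For the opposite adjunction they need a second assumption of this kind \cite[Corollary 3.6]{ZZ}. Conditions on the dual bimodules also occur as hypotheses in later work on Wang's more general equivalences with level and on related notions \cite{Wang,CLW,HQW}.

Our main result, Theorem~\ref{main}, says that for singular equivalences of Morita type all these conditions hold automatically. Once the summands of finite projective dimension are discarded, $M$ and $N$ are biadjoint. The algebras need not be indecomposable and no separability is needed. The base ring is arbitrary, as long as $M$ and $N$ have Krull--Schmidt decompositions, and Example~\ref{semilocal} shows that this last requirement cannot be dropped. With the converse in Theorem~\ref{converse}, this identifies singular equivalences of Morita type with the singular equivalences induced by Frobenius bimodules.

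The second theorem of Zhou and Zimmermann \cite[Theorem 4.1]{ZZ} states that Hochschild homology is preserved in large degrees over a Noetherian base ring, and in positive degrees for finite dimensional algebras over a field. Wang \cite[Proposition 3.7]{Wang} extended the second statement to equivalences with level. Pan \cite{Pan} proved invariance in positive degrees over any commutative ring, but only for stable equivalences of Morita type. In Theorem~\ref{homology} we obtain all positive degrees in the singular case, for finite projective algebras over any commutative ring. Moreover, biadjointness settles the question on the algebra structure of Hochschild cohomology left open in \cite[Remark 4.3]{ZZ}; see Theorem~\ref{cohomology}.

There remains degree zero. For stable equivalences of Morita type its invariance is equivalent to the Auslander--Reiten conjecture on the number of non-projective simple modules \cite{LZZ}. We show that the singular analogues are false. Theorem~\ref{degreezero} gives, over every field, indecomposable algebras which are singularly equivalent of Morita type and have different $HH_0$. Theorem~\ref{simples} shows that even the number of simple modules which are non-zero in the singularity category can change. These examples do not decide the Auslander--Reiten conjecture itself.

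Section~\ref{prelim} fixes the terminology and collects two lemmas on bimodules of finite projective dimension. Biadjointness is proved in Section~\ref{adjointsection}. Section~\ref{positivesection} deals with Hochschild homology and cohomology in positive degrees, and the counterexamples are constructed in Section~\ref{zerosection}.

\section{Bimodules of finite projective dimension}\label{prelim}

Throughout, $K$ is a commutative ring, algebras are $K$-algebras, bimodules are $K$-central, and $\otimes$ means $\otimes_K$. Modules are right modules, and $\md(A)$ is the category of finitely generated ones. The projective dimension of a bimodule ${}_AU_B$ is taken over $A^{op}\otimes B$, and $A^e=A^{op}\otimes A$. We call $U$ \emph{left-right projective} if it is finitely generated projective over $A^{op}$ and over $B$. This property is stable under tensor products and direct summands.

\begin{Def}[\cite{ChenSun}]\label{defSEMT}
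A pair $({}_AM_B,{}_BN_A)$ of left-right projective bimodules induces a \emph{singular equivalence of Morita type} if there are bimodule isomorphisms
$$M\otimes_BN\simeq A\oplus X,\qquad N\otimes_AM\simeq B\oplus Y$$
with $X$ and $Y$ of finite projective dimension.
\end{Def}

\begin{Def}
A left-right projective bimodule ${}_AM_B$ is a \emph{Frobenius bimodule} if $\Hom_{A^{op}}(M,A)\simeq\Hom_B(M,B)$ as $B$-$A$-bimodules. If $N$ is isomorphic to these two duals, we call $(M,N)$ a \emph{Frobenius pair}.
\end{Def}

For a Frobenius pair we have $\Hom_B(M,-)\simeq-\otimes_BN$ and $\Hom_A(N,-)\simeq-\otimes_AM$. Hence $-\otimes_BN$ is both left and right adjoint to $-\otimes_AM$ on the module categories. The same holds for $N\otimes_A-$ and $M\otimes_B-$.

Let $\cI(U,U')$ be the group of those bimodule homomorphisms $U\to U'$ which factor through a bimodule of finite projective dimension. These groups form an ideal $\cI$ in the category of $A$-$B$-bimodules.

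\begin{Lem}\label{ideal}
\begin{itemize}
\item[(i)] Tensoring on either side with a left-right projective bimodule preserves finite projective dimension. Hence it preserves $\cI$, and it preserves homomorphisms which are invertible modulo $\cI$.
\item[(ii)] Let $U$ be a finite direct sum of bimodules, each of which has a local endomorphism ring and infinite projective dimension. Then $\cI(U,U)$ lies in the Jacobson radical of $\End(U)$. In particular, an endomorphism of $U$ which is invertible modulo $\cI$ is invertible, and no non-zero direct summand of $U$ has finite projective dimension.
\end{itemize}
\end{Lem}

\begin{proof}
(i). Let ${}_AV_B$ be left-right projective and let $C$ be a third algebra. The functor $-\otimes_AV$ is exact, as ${}_AV$ is projective. It sends the free bimodule $C\otimes A$ to $C\otimes V$, which is a projective bimodule since $V_B$ is projective. So it preserves finite projective resolutions. The other side is symmetric.

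(ii). Write $U=\bigoplus U_i$ as in the statement. The radical of $\End(U)$ consists of the endomorphisms none of whose components $U_i\to U_j$ is invertible. If an element of $\cI(U,U)$ had an invertible component, then some $U_i$ would be a direct summand of a bimodule of finite projective dimension, which is impossible. For the last assertion, the projection onto such a summand would be an idempotent in the radical.
\end{proof}

Over a field the conditions of Definition~\ref{defSEMT} can be checked on modules. The following lemma is well known. We write $J(A)$ for the Jacobson radical.

\begin{Lem}\label{test}
Let $K$ be a field, and let $A$ and $B$ be finite dimensional algebras with $A/J(A)$ and $B/J(B)$ separable.
\begin{itemize}
\item[(i)] If ${}_AX_A$ is left-right projective, then $\pd_{A^e}X=\pd_A(A/J(A)\otimes_AX)$.
\item[(ii)] Let $F:\md(A)\to\md(B)$ and $F':\md(B)\to\md(A)$ be exact $K$-linear functors which preserve projective modules. Suppose that $F'F\simeq\id\oplus E$ and $FF'\simeq\id\oplus E'$, where all values of $E$ and $E'$ have projective dimension at most $d$. Then $(F(A),F'(B))$ induces a singular equivalence of Morita type with $\pd X\leq d$ and $\pd Y\leq d$.
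\end{itemize}
\end{Lem}

\begin{proof}
(i). Put $J=J(A)$ and let $P_*\to X$ be a minimal projective resolution over $A^e$. It splits as a complex of left modules, so $A/J\otimes_AP_*$ is a projective resolution of $A/J\otimes_AX$. By separability $J(A^e)=J\otimes A+A\otimes J$, so this resolution is again minimal. Finally $A/J\otimes_AP_n=0$ only if $P_n=0$.

(ii). By the Eilenberg--Watts theorem $F\simeq-\otimes_AM$ with $M=F(A)$. The module ${}_AM$ is projective because $F$ is exact, and $M_B$ is projective by hypothesis. The same applies to $N=F'(B)$. Evaluating at $A$ gives $M\otimes_BN\simeq A\oplus X$ with $E\simeq-\otimes_AX$, and (i) applies. The argument for $Y$ is the same.
\end{proof}

\section{Singular equivalences of Morita type give Frobenius pairs}\label{adjointsection}

We now prove the theorem of Zhou and Zimmermann without its projectivity and separability hypotheses.

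\begin{Thm}\label{main}
Let $K$ be a commutative ring and let $({}_AM_B,{}_BN_A)$ induce a singular equivalence of Morita type between $K$-algebras $A$ and $B$. Suppose that $M$ and $N$ are finite direct sums of bimodules with local endomorphism rings. Let $M_0$ and $N_0$ be the sums of those summands which have infinite projective dimension.
\begin{enumerate}
\item The pair $(M_0,N_0)$ is a Frobenius pair. Thus
$$N_0\simeq\Hom_{A^{op}}(M_0,A)\simeq\Hom_B(M_0,B),$$
$$M_0\simeq\Hom_A(N_0,A)\simeq\Hom_{B^{op}}(N_0,B),$$
and $-\otimes_BN_0$ is left and right adjoint to $-\otimes_AM_0$ on the module categories.
\item Suppose also that $A$ and $B$ are finite products of algebras with local centres, called their blocks. Let $A_0$ and $B_0$ be the products of the blocks which have infinite projective dimension as bimodules. Then $(M_0,N_0)$ induces a singular equivalence of Morita type between $A_0$ and $B_0$.
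\end{enumerate}
All the hypotheses on decompositions are satisfied if $A$ and $B$ are finitely generated as $K$-modules and $K$ is a field, an Artinian ring, or a henselian Noetherian local ring.
\end{Thm}

\begin{Rem}
Let $A$ and $B$ be finite dimensional and of infinite projective dimension as bimodules, and let $M$ and $N$ be indecomposable. By Lemma~\ref{ideal}(i) we have $M_0=M$ and $N_0=N$. So the conclusions of \cite[Theorem 3.1 and Corollary 3.6]{ZZ} hold with no further assumption. In \cite[Theorem 3.1]{ZZ} indecomposability is stated for $M$ and used for $N$ as well. Some reduction of this kind is unavoidable, since a projective bimodule can be added to $N$ without changing $M$.
\end{Rem}

The idea is that $M$ and $N$ are mutually inverse modulo $\cI$. As for any equivalence (cf.\ \cite[IV.4]{MacLane}), the two composites in the triangle identities are then invertible modulo $\cI$, and Lemma~\ref{ideal} makes them invertible. The next lemma is the usual computation with these composites. It does not require the duals to be projective.

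\begin{Lem}\label{zigzag}
Let $\varepsilon:M\otimes_BN\to A$ and $\eta:B\to N\otimes_AM$ be bimodule homomorphisms, and suppose that
$$u=(\varepsilon\otimes\id_M)(\id_M\otimes\eta)\in\End(M),\qquad v=(\id_N\otimes\varepsilon)(\eta\otimes\id_N)\in\End(N)$$
are invertible. Then the bimodule homomorphisms $N\to\Hom_{A^{op}}(M,A)$ and $M\to\Hom_A(N,A)$ induced by $\varepsilon$ are bijective.
\end{Lem}

\begin{proof}
Write $\eta(1)=\sum_in_i\otimes m_i$, so that
$$u(m)=\sum_i\varepsilon(m\otimes n_i)m_i,\qquad v(n)=\sum_in_i\varepsilon(m_i\otimes n).$$
Put $\alpha(n)=\varepsilon(-\otimes n)$ for $n\in N$, and $\beta(\lambda)=\sum_in_i\lambda(m_i)$ for $\lambda\in\Hom_{A^{op}}(M,A)$. Then $\beta\alpha=v$, and
$$(\alpha\beta(\lambda))(m)=\sum_i\varepsilon(m\otimes n_i)\lambda(m_i)=\lambda(u(m)).$$
Both composites are bijective, and hence so is $\alpha$.

Similarly put $\alpha'(m)=\varepsilon(m\otimes-)$, and $\beta'(\mu)=\sum_i\mu(n_i)m_i$ for $\mu\in\Hom_A(N,A)$. Then $\beta'\alpha'=u$ and $\alpha'\beta'(\mu)=\mu\circ v$, so $\alpha'$ is bijective.
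\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1). The inclusions and projections between $M_0$ and $M$, and between $N_0$ and $N$, are invertible modulo $\cI$. So are the projection $M\otimes_BN\to A$ and the inclusion $B\to N\otimes_AM$, because $X$ and $Y$ have finite projective dimension. By Lemma~\ref{ideal}(i) the composites
$$\varepsilon:M_0\otimes_BN_0\lra M\otimes_BN\lra A,\qquad \eta:B\lra N\otimes_AM\lra N_0\otimes_AM_0$$
are invertible modulo $\cI$. By the same lemma, the endomorphisms $u$ of $M_0$ and $v$ of $N_0$ formed from $\varepsilon$ and $\eta$ are invertible modulo $\cI$. By Lemma~\ref{ideal}(ii) they are invertible. Lemma~\ref{zigzag} now gives
$$N_0\simeq\Hom_{A^{op}}(M_0,A),\qquad M_0\simeq\Hom_A(N_0,A).$$
The hypotheses do not change when $(A,M)$ and $(B,N)$ are interchanged. This gives the other two isomorphisms.

(2). Write $A=A_0\times A'$ and $B=B_0\times B'$. The direct summand $A'M_0\simeq A'\otimes_AM_0$ of $M_0$ has finite projective dimension by Lemma~\ref{ideal}(i), so it is zero by Lemma~\ref{ideal}(ii). In the same way $M_0B'$, $B'N_0$ and $N_0A'$ are zero. Hence $M_0$ and $N_0$ are left-right projective bimodules over $A_0$ and $B_0$.

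The map $\varepsilon$ takes its values in $A_0$, and $\varepsilon:M_0\otimes_BN_0\to A_0$ has an inverse $\iota$ modulo $\cI$. Lemma~\ref{ideal}(ii) applies to the bimodule $A_0$, so $\varepsilon\iota$ is an automorphism. Therefore
$$M_0\otimes_BN_0\simeq A_0\oplus X_0,\qquad X_0=\ker\varepsilon.$$
Since $\varepsilon$ is invertible modulo $\cI$, the identity of $X_0$ belongs to $\cI$. So $X_0$ is a direct summand of a bimodule of finite projective dimension. The same argument applies to $N_0\otimes_AM_0$.

For the last assertion, the endomorphism rings of the bimodules $M$, $N$, $A$ and $B$ are finite $K$-algebras. Over the rings listed, finite algebras are semiperfect.
\end{proof}

Over a field there is a converse. In the next statement separability is used only to recognise bimodules of finite projective dimension by means of Lemma~\ref{test}.

\begin{Thm}\label{converse}
Let $K$ be a field. Let $A$ and $B$ be finite dimensional algebras with $A/J(A)$ and $B/J(B)$ separable, and without blocks of finite global dimension. An equivalence $D_{sg}(A)\to D_{sg}(B)$ is induced by a singular equivalence of Morita type if and only if it is induced by $-\otimes_AM$ for a Frobenius bimodule $M$.
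\end{Thm}

\begin{proof}
Tensoring with a left-right projective bimodule of finite projective dimension gives the zero functor between singularity categories. So $M$ and $M_0$ in Theorem~\ref{main} induce the same functor, which proves one implication.

Conversely, let $(M,N)$ be a Frobenius pair such that $-\otimes_AM$ induces an equivalence. The unit of one adjunction and the counit of the other are bimodule homomorphisms
$$\iota:A\lra M\otimes_BN,\qquad\pi:M\otimes_BN\lra A.$$
Both functors are exact and preserve projective modules, so the two adjunctions pass to the singularity categories, where they become adjoint equivalences. Hence $T\otimes_A\iota$ and $T\otimes_A\pi$ are invertible in $D_{sg}(A)$ for every $T\in\md(A)$.

The map $\pi\iota$ is multiplication by a central element $z$. Each block of $A$ has a module which is non-zero in $D_{sg}(A)$, and $z$ acts invertibly on it there. So $z$ is not nilpotent in any block, and hence it is a unit. Thus $M\otimes_BN\simeq A\oplus X$ with $X=\ker\pi$, and $T\otimes_AX$ is zero in $D_{sg}(A)$ for all $T$. By Lemma~\ref{test}(i), $X$ has finite projective dimension. The argument for $N\otimes_AM$ is symmetric.
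\end{proof}

The usual transfer of homological properties along Frobenius functors (cf.\ \cite{Xi,ChenRen}) now applies to singular equivalences of Morita type. We record one instance.

\begin{Cor}
Let $A$ and $B$ be finite dimensional algebras over a field, without blocks of finite projective dimension as bimodules. If they are singularly equivalent of Morita type, then $A_A$ and $B_B$ have the same injective dimension and the same dominant dimension, and so do ${}_AA$ and ${}_BB$.
\end{Cor}

\begin{proof}
By Theorem~\ref{main} we may assume that $(M,N)$ is a Frobenius pair. Then $-\otimes_AM$ is exact and preserves both projective and injective modules. It sends the minimal injective resolution of $A_A$ to an injective resolution of $M_B$. Moreover $B_B$ is a direct summand of $N\otimes_AM$, hence of a direct sum of copies of $M_B$. So the injective dimension of $B_B$ is at most that of $A_A$, and its dominant dimension is at least that of $A_A$. Equality follows by symmetry. For left modules pass to the opposite algebras.
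\end{proof}

The hypothesis on local endomorphism rings in Theorem~\ref{main} cannot be replaced by indecomposability, even for commutative orders and for $X$ and $Y$ free.

\begin{Ex}\label{semilocal}
Let $K=\Z_{(2)}\cap\Z_{(3)}$, let $G=\langle s,t\rangle$ be a Klein four group, and put $A=B=K+3KG$. The localisations of $A$ are $A_2=\Z_{(2)}G$ and $A_3\simeq\Z_{(3)}+3\Z_{(3)}^4$. The algebra $A/3A$ is local, with a three dimensional radical of square zero. It is not selfinjective, so $\Hom_K(A,K)$ is not a projective $A$-module.

Let $L$ be the kernel of the map $A_2^2\to A_2$ given by $s-1$ and $t-1$. It is a lattice of rank $5$, with $\mathbb Q\otimes L\simeq\mathbb Q\oplus\mathbb QG$. Its reduction $L/2L$ is the second syzygy of the trivial $\mathbb F_2G$-module, so it is indecomposable, non-projective and endotrivial. As $5$ is odd, the trace splits off a trivial summand of $L\otimes L^*$. The complement is free modulo $2$, hence free. Thus $L\otimes L^*\simeq\Z_{(2)}\oplus A_2^6$.

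Put $M_2=L\otimes A_2$ and $N_2=L^*\otimes A_2$, with $G$ acting diagonally on the left and through the second factor on the right. Put $M_3=N_3=A_3\oplus A_3^e$. After tensoring with $\mathbb Q$ all four bimodules become $\mathbb QG\oplus(\mathbb QG)^e$. Inside this bimodule form
$$M=M_2\cap M_3,\qquad N=N_2\cap N_3.$$
These are $A$-$A$-bimodules with the given localisations, so they are left-right projective. At both primes, $M\otimes_AN$ and $N\otimes_AM$ are isomorphic to $A\oplus(A^e)^6$. Local isomorphisms of lattices can be patched over the semilocal ring $K$, by the Chinese remainder theorem and Nakayama's lemma. So $(M,N)$ induces a singular equivalence of Morita type.

Since $M_2\otimes_{A_2}\mathbb F_2\simeq L/2L$, the bimodule $M$ is indecomposable and of infinite projective dimension. The same holds for $N$. However, the localisation of $\Hom_{A^{op}}(M,A)$ at $3$ has the direct summand $\Hom_K(A,K)\otimes A_3$, which is not projective as a left module. Hence $\Hom_{A^{op}}(M,A)\not\simeq N$.
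\end{Ex}

\section{Hochschild homology and cohomology in positive degrees}\label{positivesection}

We first extend \cite[Theorem 4.1(2)]{ZZ} from fields to arbitrary base rings.

\begin{Thm}\label{homology}
Let $K$ be a commutative ring, and let $A$ and $B$ be $K$-algebras which are finitely generated projective as $K$-modules. If $(M,N)$ induces a singular equivalence of Morita type, then the transfer maps $t_M$ and $t_N$ are mutually inverse isomorphisms between $HH_n(A)$ and $HH_n(B)$ for all $n>0$.
\end{Thm}

As in \cite{ZZ}, we use Bouc's transfer \cite{Bouc}. Let ${}_AV_B$ be finitely generated projective over $B$, with a dual basis $v_i\in V$, $\varphi_i\in\Hom_B(V,B)$. Then $t_V:HH_n(A)\to HH_n(B)$ is induced by
$$a_0\otimes\dots\otimes a_n\longmapsto\sum_{i_0,\dots,i_n}\varphi_{i_0}(a_0v_{i_1})\otimes\varphi_{i_1}(a_1v_{i_2})\otimes\dots\otimes\varphi_{i_n}(a_nv_{i_0}).$$
It does not depend on the dual basis, it is additive on short exact sequences of such bimodules, and it satisfies $t_A=\id$ and $t_W\circ t_V=t_{V\otimes_BW}$ (see \cite[Section 3]{Bouc} and \cite[Proposition 4.2]{ZZ}). The vanishing of the transfer of a projective bimodule is used in \cite{ZZ} over an algebraically closed field. We need it over $K$.

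\begin{Lem}\label{vanishing}
Let $A$ be finitely generated projective over $K$, and let $P$ be a finitely generated projective $A$-$B$-bimodule. Then $t_P:HH_n(A)\to HH_n(B)$ is zero for $n>0$.
\end{Lem}

\begin{proof}
Write $V=A^r\otimes B=P\oplus P'$ and let $p$ be the projection onto $P$. Let $\rho:A\to\End_B(V)$ be the left action. Since $p$ commutes with $\rho(A)$, the formula
$$a_0\otimes a_1\otimes\dots\otimes a_n\longmapsto p\rho(a_0)\otimes\rho(a_1)\otimes\dots\otimes\rho(a_n)$$
defines a map of Hochschild complexes. Compose it with the transfer of the $\End_B(V)$-$B$-bimodule $V$. The result is a map $\tau:HH_n(A)\to HH_n(B)$, which we may compute with any dual basis of $V$.

Using the union of dual bases of $P$ and $P'$ we find $\tau=t_P$. Now take a dual basis $x_i,\xi_i$ of $A^r$ over $K$, and use $v_i=x_i\otimes1$ and $\varphi_i=\xi_i\otimes\id_B$. Then $\varphi_i(av_j)=\xi_i(ax_j)\cdot1$ is a scalar for all $a\in A$. So the chain map inducing $\tau$ takes values in $B\otimes1\otimes\dots\otimes1$. For $n>0$ these chains vanish in the normalised Hochschild complex, and hence $\tau=0$.
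\end{proof}

\begin{proof}[Proof of Theorem~\ref{homology}]
The bimodule $X$ is finitely generated projective as a right $A$-module, and so is $A^e$. Hence $X$ has a resolution by finitely generated free bimodules, all of whose syzygies are finitely generated projective as right modules. Some syzygy is a projective bimodule. Additivity and Lemma~\ref{vanishing} give $t_X=0$ in positive degrees. So $t_Nt_M=t_A+t_X=\id$ in these degrees, and likewise $t_Mt_N=\id$.
\end{proof}

\begin{Rem}
The same proof applies to the equivalences with level $\ell$ of \cite{Wang}. There $M\otimes_BN$ is stably isomorphic to the $\ell$-th syzygy of $A$, and one gets $t_Nt_M=(-1)^\ell\id$.

Finiteness over $K$ cannot be replaced by the Noetherian hypothesis of \cite[Theorem 4.1(1)]{ZZ}. Let $A$ be the $m$-th Weyl algebra over a field of characteristic zero. It has finite projective dimension as a bimodule, and $HH_{2m}(A)\simeq K$ \cite{Sridharan}. For $B=A\times A$ the pair $({}_AB_B,{}_BB_A)$ induces a singular equivalence of Morita type, but $HH_{2m}(B)\simeq K^2$.
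\end{Rem}

We turn to cohomology. For Gorenstein algebras, Skarts{\ae}terhagen \cite[Theorem 6.3]{Ska} showed that the cup product is preserved in almost all degrees. For stable equivalences of Morita type see \cite{Xi,Pan}. Theorem~\ref{main} allows us to treat singular equivalences of Morita type without a Gorenstein hypothesis, and with an explicit bound.

\begin{Thm}\label{cohomology}
Let $A$ and $B$ be finite dimensional algebras over a field, without blocks of finite projective dimension as bimodules. Let $(M,N)$ induce a singular equivalence of Morita type, and let $d\geq0$ be an upper bound for $\pd X$ and $\pd Y$. Then there is a graded isomorphism
$$\bigoplus_{n>d}HH^n(A)\simeq\bigoplus_{n>d}HH^n(B)$$
which preserves cup products and Gerstenhaber brackets.
\end{Thm}

We use the exact sequence of the triangular algebra $T=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$, see \cite{GS} and \cite[Section 4]{Keller}. It starts with $0\to HH^0(T)$ and reads
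\begin{equation}\label{MV}
\cdots\to HH^n(T)\to HH^n(A)\oplus HH^n(B)\to\Ext^n_{A^{op}\otimes B}(M,M)\to HH^{n+1}(T)\to\cdots.
\end{equation}
The maps from $HH^*(T)$ to $HH^*(A)$ and $HH^*(B)$ preserve cup products and brackets. The components of the next map are, up to sign, $\chi_A=-\otimes_AM$ and $\chi_B=M\otimes_B-$.

\begin{proof}[Proof of Theorem~\ref{cohomology}]
By Theorem~\ref{main} we may assume that $M=M_0$ and $N=N_0$. By the Krull--Schmidt theorem this replaces $X$ and $Y$ by direct summands. The proof of Theorem~\ref{main} shows that the projection $\varepsilon:M\otimes_BN\to A$ induces $M\simeq\Hom_A(N,A)$. So on bimodules $-\otimes_BN$ is left adjoint to $-\otimes_AM$, with counit given by $\varepsilon$. Both functors are exact, and therefore
$$\Ext^n_{A^{op}\otimes B}(M,M)\simeq\Ext^n_{A^e}(M\otimes_BN,A)\simeq HH^n(A)\oplus\Ext^n_{A^e}(X,A).$$
Under this isomorphism $\chi_A$ becomes composition with $\varepsilon$, that is, the inclusion of the first summand. Hence $\chi_A$ is bijective for $n>d$. By symmetry so is $\chi_B$.

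By (\ref{MV}), for $n>d$ the image of $HH^n(T)$ in $HH^n(A)\oplus HH^n(B)$ is the graph of an isomorphism. The sum of these images is closed under products and brackets, so the isomorphism preserves both.
\end{proof}

Theorem~\ref{degreezero} below shows that the conclusion can fail for $n=d=1$.

\section{Degree zero and the number of simple modules}\label{zerosection}

It is easy to change $HH_0$ by adding a block $K$, or by a one-point extension if equivalences with level are allowed (cf.\ \cite[Section 3]{Wang}). For indecomposable algebras and equivalences as in Definition~\ref{defSEMT}, Theorem~\ref{main} leaves much less room. Nevertheless we have the following two results.

\begin{Thm}\label{degreezero}
Over every field $K$ there are indecomposable finite dimensional algebras $A$ and $B$ of infinite global dimension, with separable semisimple quotients, such that:
\begin{enumerate}
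\item $A$ and $B$ are singularly equivalent of Morita type, with $\pd X\leq1$ and $\pd Y\leq1$;
\item the dimensions of $HH_0$, the dimensions of $HH^1$ and the numbers of simple modules of $A$ and $B$ are different.
\end{enumerate}
The three differences can be made arbitrarily large.
\end{Thm}

In these examples the additional simple modules have finite projective dimension. The closer analogue of a non-projective simple module is a simple module of infinite projective dimension. Their number is not invariant either.

\begin{Thm}\label{simples}
Over an algebraically closed field of characteristic $2$ there are indecomposable finite dimensional algebras $A$ and $B$ which are singularly equivalent of Morita type, such that $A$ has at least five simple modules of infinite projective dimension, while $B$ has only four simple modules altogether.
\end{Thm}

We begin with the algebras for Theorem~\ref{degreezero}. Let $C=K[x]/(x^2)$. A $C$-module is a vector space $U$ with an operator $\partial$ of square zero, and it is free if and only if its homology $\ker\partial/\mathrm{im}\,\partial$ is zero. For a product $S$ of $r\geq 1$ matrix algebras over $K$, put
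$$\Lambda(S)=\begin{pmatrix}S&S\otimes C\\0&C\end{pmatrix}.$$
Its quiver has $r$ sources, each joined by at least one arrow to a vertex carrying the loop $x$. So $\Lambda(S)$ is indecomposable, has infinite global dimension, and has $r+1$ simple modules. We have $HH_0(\Lambda(S))\simeq S/[S,S]\oplus C$. The centre of $\Lambda(S)$ is $K$, and $S\otimes C$ is a free $S$-$C$-bimodule of rank one, so (\ref{MV}) computes $HH^1$. We obtain
\begin{equation}\label{dims}
\begin{aligned}
\dim HH_0(\Lambda(S))&=r+2,\\
\dim HH^1(\Lambda(S))&=2\dim S-r-1+\dim HH^1(C).
\end{aligned}
\end{equation}

A $\Lambda(S)$-module is a triple $(W,U,f)$, where $W$ is an $S$-module, $U$ is a $C$-module and $f:W\to U$ is $K$-linear. The projective modules are the direct sums of triples $(0,C,0)$ and $(W,W\otimes C,w\mapsto w\otimes1)$. If $U$ is free, then $(W,U,f)$ has projective dimension at most $1$. Indeed, it is a quotient of the projective module $(W,W\otimes C)\oplus(0,U)$, with kernel isomorphic to $(0,W\otimes C)$.

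Our functors are given by the tensor product of complexes. Let $V=V_+\oplus V_-$ be a finite dimensional space and let $g$ act by $\pm1$ on $V_\pm$. Let $\delta$ be an operator on $V$ such that
\begin{equation}\label{Vcond}
\delta^2=0,\qquad\delta g=-g\delta,\qquad\dim(\ker\delta/\mathrm{im}\,\delta)=1,\qquad\tr(g)=1\text{ in }K.
\end{equation}
For a $C$-module $U$ we make $V\otimes U$ a $C$-module by $\delta\otimes1+g\otimes\partial$. The dual space $V^*$, with the transposes of $g$ and of $-g\delta$, again satisfies (\ref{Vcond}). Choose a basis $(v_i)$ of $V$ with dual basis $(v_i^*)$, and define
$$c:K\to V\otimes V^*,\quad1\mapsto\textstyle\sum v_i\otimes v_i^*,\qquad e:V\otimes V^*\to K,\quad v\otimes\varphi\mapsto\varphi(gv),$$
$$c':K\to V^*\otimes V,\quad1\mapsto\textstyle\sum v_i^*\otimes gv_i,\qquad e':V^*\otimes V\to K,\quad\varphi\otimes v\mapsto\varphi(v).$$

\begin{Lem}\label{gluing}
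Let $S$ and $S'$ be products of matrix algebras. Suppose that $W\mapsto V\otimes W$ lifts to a functor $\md(S)\to\md(S')$, and that $W'\mapsto V^*\otimes W'$ lifts to a functor $\md(S')\to\md(S)$. Suppose further that $c'\otimes\id_W$, $e'\otimes\id_W$, $c\otimes\id_{W'}$ and $e\otimes\id_{W'}$ are module homomorphisms for all $W$ and $W'$. Then $\Lambda(S)$ and $\Lambda(S')$ are singularly equivalent of Morita type, with $\pd X\leq1$ and $\pd Y\leq1$.
\end{Lem}

\begin{proof}
Define $F(W,U,f)=(V\otimes W,V\otimes U,1\otimes f)$, and define $F'$ in the same way with $V^*$. These functors are exact. The $C$-linear map $V\otimes W\otimes C\to V\otimes(W\otimes C)$ from the free module on $V\otimes W$, which fixes $v\otimes w\otimes1$, sends
$$v\otimes w\otimes x\longmapsto\delta v\otimes w\otimes1+gv\otimes w\otimes x.$$
It is bijective since $g$ is invertible. Hence $V\otimes-$ preserves free $C$-modules, and $F$ preserves projective modules. The same holds for $F'$.

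Identify $V\otimes V^*$ and $V^*\otimes V$ with $\End_K(V)$. On both spaces $g\otimes g$ acts by $h\mapsto ghg$.
\begin{itemize}
\item On $V\otimes V^*$ the differential is $h\mapsto\delta h-ghg\delta$, and $c(1)=1$, $e(h)=\tr(gh)$.
\item On $V^*\otimes V$ the differential is $h\mapsto\delta hg-hg\delta$, and $c'(1)=g$, $e'(h)=\tr(h)$.
\end{itemize}
These formulas show that the four maps commute with the differentials and with $g\otimes g$, where $K$ has differential $0$ and $g=1$. Moreover $ec=e'c'=\tr(g)=1$. So $V^*\otimes V=K\oplus Z$ with $Z=\ker e'$, compatibly with both operators. Together with the hypothesis on $S$-modules this gives
$$F'F\simeq\id\oplus E,\qquad E(W,U,f)=(Z\otimes W,Z\otimes U,1\otimes f).$$

As a $C$-module, $V$ is the direct sum of $K$ and a free module. Hence $V^*\otimes V$ is the direct sum of $V^*$ and a free module, and has one dimensional homology. So $Z$ is free. A composition series of $U$ filters $Z\otimes U$ by copies of $Z$, so $Z\otimes U$ is free as well. Thus all values of $E$ have projective dimension at most $1$. The same argument applies to $FF'$, and Lemma~\ref{test}(ii) finishes the proof.
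\end{proof}

\begin{proof}[Proof of Theorem~\ref{degreezero}]
We may enlarge $K$ by a finite separable extension $L$. Indeed, for an $L$-algebra $A$ the ring $A^{op}\otimes_LA$ is a direct factor of $A^{op}\otimes_KA$. So projective dimensions of bimodules and the groups $HH_0$ and $HH^1$ do not change when $L$-algebras are regarded as $K$-algebras. We therefore assume that $K$ contains the roots of unity used below.

Let $n$ be invertible in $K$. For $q^n=1$ consider the twisted group algebra
$$R_n(q)=K\langle a,b\rangle/(a^n-1,\;b^n-1,\;ab-qba).$$
Then $R_n(1)\simeq K^{n^2}$, and $R_n(q)\simeq M_n(K)$ if $q$ is a primitive $n$-th root of unity. With the diagonal action of $a$ and $b$, the tensor product of an $R_n(q)$-module and an $R_n(q')$-module is an $R_n(qq')$-module. With the contragredient action, the dual of an $R_n(q)$-module is an $R_n(q^{-1})$-module. The usual evaluation and coevaluation maps, in either order, commute with $a$ and $b$.

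Suppose first that $K$ has characteristic $2$. Let $m\geq3$ be odd, and let $\zeta$ be a primitive $m$-th root of unity. Put $S=R_m(1)$ and $S'=R_m(\zeta)$. Let $V=V_+$ be the simple $S'$-module, and let $\delta$ be any linear operator of square zero and rank $(m-1)/2$. Then (\ref{Vcond}) and the hypotheses of Lemma~\ref{gluing} hold. Here $\dim S=\dim S'$, and the numbers $r$ and $r'$ of blocks of $S$ and $S'$ satisfy $r-r'=m^2-1$.

In any other characteristic, choose $m\geq2$ with $m(m+1)\neq0$ in $K$. There are infinitely many such $m$. Let $\dim V_-=m$ and $\dim V_+=m+1$. Let $\delta$ embed $V_-$ into $V_+$ and vanish on $V_+$. Then (\ref{Vcond}) holds. Let $\zeta$ and $\xi$ be primitive roots of unity of orders $m$ and $m+1$, and put
$$S_{(i,j)}=R_m(\zeta^i)\otimes R_{m+1}(\xi^j),\qquad S=S_{(0,0)}\times S_{(1,1)},\qquad S'=S_{(1,0)}\times S_{(0,1)}.$$

Let $s$ run through $(0,0),(1,1)$ and let $t$ run through $(1,0),(0,1)$. If $t-s=(\pm1,0)$, then $S_{t-s}$ has a module of dimension $m$; choose one, $V_{ts}$, with underlying space $V_-$. If $t-s=(0,\pm1)$, choose in the same way an $S_{t-s}$-module $V_{ts}$ with underlying space $V_+$. As vector spaces, $V=\bigoplus_tV_{ts}$ for each $s$, and $V=\bigoplus_sV_{ts}$ for each $t$. So for an $S$-module $W=\bigoplus_sW_s$ and an $S'$-module $W'=\bigoplus_tW'_t$ the formulas
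$$(V\otimes W)_t=\bigoplus_sV_{ts}\otimes W_s,\qquad(V^*\otimes W')_s=\bigoplus_tV_{ts}^*\otimes W'_t$$
define an $S'$-module structure on $V\otimes W$ and an $S$-module structure on $V^*\otimes W'$. They are functorial in $W$ and $W'$.

Since $g$ acts as a scalar on each $V_{ts}$, the map $c'\otimes\id_W$ is a signed sum of the coevaluations $W_s\to V_{ts}^*\otimes V_{ts}\otimes W_s$. The map $e'\otimes\id_W$ is the evaluation on these summands, and it vanishes on $V_{ts'}^*\otimes V_{ts}\otimes W_s$ for $s'\neq s$. Hence both maps are $S$-linear. In the same way $c\otimes\id_{W'}$ and $e\otimes\id_{W'}$ are $S'$-linear. So Lemma~\ref{gluing} applies. We have
$$S\simeq K^{m^2(m+1)^2}\times M_{m(m+1)}(K),\qquad S'\simeq M_m(K)^{(m+1)^2}\times M_{m+1}(K)^{m^2}.$$
Again $\dim S=\dim S'$, and now $r-r'=(m^2-1)((m+1)^2-1)$.

In both cases take $A=\Lambda(S)$ and $B=\Lambda(S')$. By (\ref{dims}), each of the three differences is $r-r'$ up to sign.
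\end{proof}

For Theorem~\ref{simples} we pass from induction and restriction for finite groups to endomorphism algebras. This way of transporting biadjoint functors also appears in \cite{Peacock}. The facts we use from modular representation theory are the Mackey formula and Green's indecomposability theorem, see \cite{Alperin}. The latter says that, over an algebraically closed field of characteristic $p$, induction from a normal subgroup of index $p$ preserves indecomposability.

\begin{proof}[Proof of Theorem~\ref{simples}]
Let $G=GL_3(\mathbb F_2)$ act on the space with basis $e_1,e_2,e_3$. Let $H\simeq\mathfrak S_4$ be the stabiliser of $e_1$, and let $Q$ be the stabiliser of both $e_1$ and $e_2$. Then $Q$ is a Klein four group, $P=N_H(Q)$ has order $8$, and $N_G(Q)$ has order $24$. The conjugates of $Q$ are the pointwise stabilisers of the seven planes. Hence distinct conjugates intersect trivially. Moreover, each conjugate either meets $H$ trivially or is conjugate to $Q$ in $H$.

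Consider the indecomposable $KQ$-modules
$$T_1=K,\qquad T_2=KQ/J(KQ)^2,\qquad T_3=KQ,$$
of dimensions $1$, $3$ and $4$. They are invariant under the automorphisms of $Q$. For $L\in\{Q,H,G\}$ let $\cT_L$ consist of the direct summands of finite direct sums of the modules $\Ind_Q^LT_i$. Let $\Gamma_L$ be the endomorphism algebra of an additive generator of $\cT_L$. We identify $\md(\Gamma_L)$ with the category of contravariant $K$-linear functors $\cT_L\to\md(K)$. The projective objects are the representable functors. To each indecomposable $W\in\cT_L$ belongs a simple functor $S_W$, and $\dim S_W(T)$ is the multiplicity of $W$ as a direct summand of $T$.

The Mackey formula shows that induction and restriction between $Q$, $H$ and $G$ preserve the categories $\cT_L$. It also gives, for $i=1,2$,
\begin{equation}\label{mackey}
\Res^G_Q\Ind_Q^GT_i\simeq T_i^6\oplus(\text{free}),\qquad\Res^H_Q\Ind_Q^HT_i\simeq T_i^2\oplus(\text{free}).
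\end{equation}
We need two claims, which are proved below.

\smallskip
\noindent\textbf{Claim 1}: $\Gamma_G$ and $\Gamma_H$ are singularly equivalent of Morita type.

\smallskip
\noindent\textbf{Claim 2}: For $L\in\{H,G\}$ and $W\in\cT_L$, the multiplicities of $T_1$ and of $T_2$ in $\Res^L_QW$ are even.

\smallskip
A module $W\in\cT_L$ is a direct summand of $\Ind_Q^L\Res_Q^LW$. So it is projective if and only if its restriction to $Q$ is free. By (\ref{mackey}) and Claim 2, each of $\Ind_Q^HT_1$ and $\Ind_Q^HT_2$ has exactly one non-projective indecomposable summand, and these two summands are not isomorphic. As $KH$ has two simple modules, $\Gamma_H$ has four.

For $i=1,2$ write the non-projective part of $\Ind_Q^GT_i$ as $\bigoplus W^{m_W}$, with pairwise non-isomorphic indecomposable modules $W$. By (\ref{mackey}) and Claim 2 we have $\Res^G_QW\simeq T_i^{2a_W}\oplus(\text{free})$ with $a_W\geq1$ and $\sum m_Wa_W=3$. So some non-projective indecomposable $W_i$ occurs in $\Ind_Q^GT_i$ with odd multiplicity. Restriction to $Q$ shows that it does not occur in $\Ind_Q^GT_{3-i}$.

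For a $\Gamma_G$-module $\Phi$ put
$$\alpha(\Phi)=\dim\Phi(KG),\qquad\beta(\Phi)=\dim\Phi(\Ind_Q^G(T_1\oplus T_2)).$$
For $\Phi=\Hom_G(-,W)$ these numbers are $\dim W$ and $\dim\Hom_Q(T_1\oplus T_2,\Res^G_QW)$. Both are even by Claim 2, since $T_3$ and $\Hom_Q(T_1\oplus T_2,T_3)$ have dimension $4$. As $\alpha$ and $\beta$ are additive on exact sequences, both are even on every module of finite projective dimension.

The simple $KG$-modules have dimensions $1,3,3,8$. The first three lie in the principal block, and the last is projective. If $W$ is the projective cover of one of the first three, then $\alpha(S_W)$ is $1$ or $3$. Moreover $\beta(S_{W_1})$ and $\beta(S_{W_2})$ are odd. Hence $\Gamma_G$ has at least five simple modules of infinite projective dimension.

Every non-zero object of $\cT_L$ receives a non-zero map from $KL\in\cT_L$. So the blocks of $\Gamma_L$ correspond to those of $KL$. Thus $B=\Gamma_H$ is indecomposable, and $\Gamma_G$ is the product of an indecomposable algebra $A$ and a matrix algebra. The five simple modules belong to $A$. By Claim 1 and Theorem~\ref{main}(2), $A$ and $B$ are singularly equivalent of Morita type.
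\end{proof}

\begin{proof}[Proof of Claim 1]
A $K$-linear functor between two of the categories $\cT_L$ extends to a right exact functor between the module categories, which preserves projective modules. If the functor has a left adjoint, then its extension is composition with that adjoint, and so it is exact. This applies to induction, restriction and conjugation.

By a theorem of Auslander \cite{Auslander}, for an Artin algebra $R$ the endomorphism algebra of the direct sum of the distinct modules $R/J(R)^i$ has finite global dimension. So $\Gamma_Q$ has finite global dimension. By Lemma~\ref{test}(ii) it now suffices to prove the following: each of $\Res^G_H\Ind_H^G$ and $\Ind_H^G\Res^G_H$ is the direct sum of the identity and of a direct summand of a composite of such functors passing through $\cT_Q$.

The group $G$ is doubly transitive on the seven non-zero vectors. Let $y\in G$ interchange $e_1$ and $e_2$. Then $G=H\cup HyH$ and $H\cap yHy^{-1}=Q$, and $y$ normalises $Q$. The Mackey formula gives, naturally in $W$,
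$$\Res^G_H\Ind_H^GW\simeq W\oplus\Ind_Q^H\,{}^y(\Res^H_QW).$$

Since $[G:H]=7$ is odd, $\Ind_H^GK=K\oplus Z$ for some module $Z$. Hence $\Ind_H^G\Res^G_H\simeq\id\oplus(Z\otimes-)$. Taking $W=K$ above gives $\Res^G_HZ\simeq\Ind_Q^HK$. Again because the index is odd, $Z$ is a direct summand of $\Ind_H^G\Res^G_HZ\simeq\Ind_Q^GK$. So $Z\otimes-$ is a direct summand of $\Ind_Q^G\Res_Q^G$.
\end{proof}

\begin{proof}[Proof of Claim 2]
By the Mackey formula, $\Res^L_P\Ind_Q^LT_i$ is a direct sum of copies of $\Ind_Q^PT_i$ and of modules induced from subgroups $P\cap Q'$, where $Q'\neq Q$ is a conjugate of $Q$. Modules of the second kind are free over $Q$, because $Q$ is normal in $P$ and $Q\cap Q'=1$. The module $\Ind_Q^PT_i$ is indecomposable by Green's theorem, and it restricts to $T_i^2$. By the Krull--Schmidt theorem, $\Res^L_PW$ is therefore a direct sum of modules $\Ind_Q^PT_i$ and of modules which are free over $Q$. Restricting to $Q$ proves the claim.
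\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin} J.~L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.

\bibitem{Auslander} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{Bouc} S. Bouc, \emph{Bimodules, trace g\'en\'eralis\'ee, et transferts en homologie de Hochschild}, preprint, 1997.

\bibitem{Broue} M. Brou\'e, \emph{Equivalences of blocks of group algebras}, in: Finite dimensional algebras and related topics, Kluwer, 1994, 1--26.

\bibitem{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CPX} H. Chen, S. Pan and C. Xi, \emph{Inductions and restrictions for stable equivalences of Morita type}, arXiv:1012.2170.

\bibitem{CLW} X.-W. Chen, J. Liu and R. Wang, \emph{Singular equivalences induced by bimodules and quadratic monomial algebras}, arXiv:2009.09356.

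\bibitem{ChenRen} X.-W. Chen and W. Ren, \emph{Frobenius functors and Gorenstein homological properties}, arXiv:2008.11467.

\bibitem{ChenSun} X.-W. Chen and L.-G. Sun, \emph{Singular equivalences of Morita type}, preprint, 2012.

\bibitem{DMV} A. Dugas and R. Mart\'{\i}nez-Villa, \emph{A note on stable equivalences of Morita type}, J. Pure Appl. Algebra 208 (2007), 421--433.

\bibitem{GS} E.~L. Green and \O. Solberg, \emph{Hochschild cohomology rings and triangular rings}, in: Representations of algebras, Beijing Normal University Press, 2002, 192--200.

\bibitem{HQW} Y. Han, Y. Qin and X. Wang, \emph{Singular equivalences of $n$-adjoint type and standard eventually homological isomorphisms}, arXiv:2609.03365.

\bibitem{Keller} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{LZZ} Y. Liu, G. Zhou and A. Zimmermann, \emph{Higman ideal, stable Hochschild homology and Auslander--Reiten conjecture}, Math. Z. 270 (2012), 759--781.

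\bibitem{MacLane} S. Mac Lane, \emph{Categories for the working mathematician}, second edition, Springer, 1998.

\bibitem{Orlov} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem{Pan} S. Pan, \emph{Hochschild operations and other invariants of stable equivalences of Morita type}, arXiv:2611.32253.

\bibitem{Peacock} S.~F. Peacock, \emph{Separable equivalence, complexity and representation type}, arXiv:1705.11029.

\bibitem{Ska} \O. Skarts{\ae}terhagen, \emph{Singular equivalence and the (Fg) condition}, arXiv:1506.06607.

\bibitem{Sridharan} R. Sridharan, \emph{Filtered algebras and representations of Lie algebras}, Trans. Amer. Math. Soc. 100 (1961), 530--550.

\bibitem{Wang} Z. Wang, \emph{Singular equivalence of Morita type with level}, J. Algebra 439 (2015), 245--269; arXiv:1410.3140.

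\bibitem{Xi} C. Xi, \emph{Stable equivalences of adjoint type}, Forum Math. 20 (2008), 81--97.

\bibitem{ZZ} G. Zhou and A. Zimmermann, \emph{On singular equivalences of Morita type}, J. Algebra 385 (2013), 64--79; arXiv:1301.5168.

\end{thebibliography}

\end{document}
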